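\documentclass[a4paper]{amsart}

\usepackage{amssymb, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\rk}{\mathrm{rk}}

\title[Automatic dynamical comparison]{Automatic dynamical comparison and purely infinite crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gardella, Geffen, Kranz, Naryshkin and Vaccaro on dynamical comparison and pure infiniteness for tracially amenable actions. The argument rests on one application of the Hahn--Banach theorem to the trace simplex, and it shows more: if a simple, unital C$^*$-algebra has strict comparison and all ranks are realized in it, then \emph{every} action on it has dynamical strict comparison. In particular, their theorem holds for all nonamenable groups.
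\end{abstract}

\maketitle

\section{Introduction}

Crossed products are a major source of simple C$^*$-algebras, and the classification programme has made it important to decide when they are regular. For amenable actions of nonamenable groups there are no invariant traces, so the regularity property to look for is pure infiniteness. It was established in \cite{GGKN} for amenable, minimal, topologically free actions on compact metric spaces, provided that the group has certain paradoxical towers. Gardella, Geffen, Kranz, Naryshkin and Vaccaro then treated simple coefficient algebras. Their main result reads as follows; all the terms are defined in the body of the paper.

\begin{thmintro}[{\cite[Theorem~3.14 and Corollary~3.15]{GGKNV}}; see Corollary~\ref{cor:main}]\label{thmA}
Let $A$ be a unital, simple, separable C$^*$-algebra with $QT(A)=T(A)\neq\emptyset$. Assume that $A$ has strict comparison and that all ranks are realized in $A$. Let $\alpha$ be a tracially amenable action on $A$ of a countable, discrete group $G$ with weak paradoxical towers. Then $\alpha$ has dynamical strict comparison. If $\alpha$ is also outer, then $A\rtimes_r G$ is simple and purely infinite.
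\end{thmintro}

This covers, in particular, groups containing $F_2$ acting on simple, separable, unital, stably finite, nuclear, $\mathcal{Z}$-stable C$^*$-algebras.

The proof in \cite{GGKNV}, which is the only one we know of, uses tracial amenability to turn towers in $G$ into approximate towers in $A$. The ranks of these are controlled through several nested functional calculus estimates, and the required subequivalence is reached in two stages. We show that none of this construction is needed, because dynamical comparison holds regardless of the group and of the action:

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thmB}
Let $A$ be a unital, simple C$^*$-algebra with $QT(A)\neq\emptyset$, which has strict comparison and in which all ranks are realized. Then every action of a discrete group on $A$ has dynamical strict comparison.
\end{thmintro}

The idea is simple. The two assumptions on $A$ reduce the problem to one about affine functions on a simplex: given $u$ and $v$ with $u<v$ at the fixed points, cut a part of $v$ into pieces whose translates cover $u$. This is a convex problem. If it has no solution, the Hahn--Banach theorem provides a positive functional whose translates have a common upper bound, and the supremum of these translates gives a fixed point at which $u\geq v$. This is Lemma~\ref{lma:equi}, and it replaces the whole tower argument.

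In the deduction of Theorem~\ref{thmA}, tracial amenability and the towers serve only to rule out invariant traces, which takes a few lines (Lemma~\ref{lma:noinv}). Thus $G$ can be any nonamenable group. In Section~\ref{sec:pi} we prove Theorem~\ref{thmB} and pass to crossed products. Apart from textbook material, the tools are two standard lemmas on Cuntz comparison and Kishimoto's lemma on outer automorphisms, all stated below. No result of \cite{GGKNV} is used.

Several earlier works are close to this one. Dynamical strict comparison is due to Bosa, Perera, Wu and Zacharias; see \cite{BPWZ}. A weak form of Theorem~\ref{thmB} for amenable groups was proved in \cite{GGNV}, and the device of realizing a function as a rank in order to apply strict comparison is taken from \cite{GGNV, GGKNV}. Elliott, Li, Niu and Wang \cite[Proposition~4.12]{ELNW} recently showed, assuming strict comparison by traces and almost divisibility, that invariant traces govern the comparison of elements of $A$ inside $A\rtimes_r G$, for an arbitrary discrete group. Their statement assumes that an invariant trace exists, which is never the case in Theorem~\ref{thmA}. Lemma~\ref{lma:equi} belongs to the tradition of Tarski's theorem. For continuous functions and invariant Radon measures, equidecomposition results of this kind were obtained by separation of convex sets in Levy's thesis \cite{Levy}, and our lemma is a version for Choquet simplices. The last step, from comparison to pure infiniteness, is the usual one \cite{Kishimoto, RS, GGKNV}.

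\section{Invariant traces}

This section contains the two dynamical ingredients of the proof, neither of which involves Cuntz comparison. Throughout the paper, $G$ is a discrete group. Countability and separability play no role.

\subsection{Equidecomposition of affine functions}
Let $\Delta$ be a nonempty Choquet simplex, and let $\Aff(\Delta)$ be the Banach space of continuous affine functions $\Delta\to\mathbb{R}$ with the pointwise order. For functions on $\Delta$, we write $f<f'$ if the inequality is strict at every point.

We need two basic facts about the dual space; see \cite[Chapter~II]{Alfsen}. Every positive functional on $\Aff(\Delta)$ is a nonnegative multiple of the evaluation at a point of $\Delta$, and $\Aff(\Delta)^*$ is a lattice (this is the defining property of a simplex). Consequently, a nonempty family of positive functionals which is bounded above has a supremum, namely the pointwise limit of the increasing net of its finite suprema.

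If $G$ acts on $\Delta$ by affine homeomorphisms, we write $\Delta^G$ for the (possibly empty) set of fixed points, and we set $(g\cdot h)(\tau)=h(g^{-1}\cdot\tau)$ for a function $h$ on $\Delta$.

\begin{lma}\label{lma:equi}
Let $G$ act on a Choquet simplex $\Delta$ by affine homeomorphisms. Let $u,v\in\Aff(\Delta)$ satisfy $u\geq 0$, $v>0$, and $u(\tau)<v(\tau)$ for all $\tau\in\Delta^G$. Then there are $g_1,\ldots,g_n\in G$ and strictly positive $h_1,\ldots,h_n\in\Aff(\Delta)$ with
\[u<\sum_{j=1}^n g_j\cdot h_j \quad\text{ and }\quad \sum_{j=1}^n h_j<v.\]
\end{lma}
\begin{proof}
In $\Aff(\Delta)\times\Aff(\Delta)$, consider the convex cone
\[C=\Big\{\Big(\sum_{j=1}^n g_j\cdot h_j,\ \sum_{j=1}^n h_j\Big)\colon n\geq 1,\ g_j\in G,\ h_j>0\Big\}\]
and the nonempty, open, convex set $U=\{(p,q)\colon p>u,\ q<v\}$. We have to show that they meet. If they do not, the Hahn--Banach theorem gives $\varphi,\psi\in\Aff(\Delta)^*$ and $t\in\mathbb{R}$ such that $\varphi(p)-\psi(q)$ is at most $t$ on $C$ and greater than $t$ on $U$. Since $C$ is a cone, we may take $t=0$. Hence
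\begin{align}
\varphi(g\cdot h)&\leq\psi(h) &&\text{for all } g\in G \text{ and } h>0, \label{eq:C}\\
\varphi(p)&>\psi(q) &&\text{for all } p>u \text{ and } q<v. \label{eq:U}
\end{align}
In \eqref{eq:U} we may add any positive function to $p$, so $\varphi\geq 0$. Taking $q=0$ shows that $\varphi\neq 0$, and letting $p\to u$ and $q\to v$ shows that $\varphi(u)\geq\psi(v)$.

By \eqref{eq:C} and continuity, the positive functionals $h\mapsto\varphi(g\cdot h)$, for $g\in G$, are all dominated by $\psi$. Let $\rho$ be their supremum, so that $\varphi\leq\rho\leq\psi$. The group permutes these functionals and preserves the order, so it fixes $\rho$. Thus $\rho$ is a strictly positive multiple of the evaluation at some $\tau\in\Delta^G$. As $u,v\geq 0$, we get
\[\rho(u)\geq\varphi(u)\geq\psi(v)\geq\rho(v).\]
This means that $u(\tau)\geq v(\tau)$, a contradiction.
\end{proof}

\subsection{Tracial amenability and towers}
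Let $\alpha\colon G\to\Aut(A)$ be an action on a unital C$^*$-algebra whose space $T(A)$ of traces (that is, tracial states) is nonempty. For finitely supported functions $\xi\colon G\to A$, put
\[\langle\xi,\xi\rangle=\sum_{s\in G}\xi(s)^*\xi(s) \quad\text{ and }\quad \widetilde{\alpha}_g(\xi)(s)=\alpha_g(\xi(g^{-1}s)).\]
For $\tau\in T(A)$ and $a\in A$, set $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$ and $\|\xi\|_{2,\tau}=\tau(\langle\xi,\xi\rangle)^{1/2}$. In both cases, $\|\cdot\|_{2,u}$ denotes the supremum over $\tau\in T(A)$. The next two notions come from \cite{GGKNV}.

\begin{df}
The action $\alpha$ is \emph{tracially amenable} if, given finite sets $F\subseteq A$ and $S\subseteq G$ and $\ep>0$, there is a finitely supported $\xi\colon G\to A$ such that $\langle\xi,\xi\rangle\leq 1$ and, for $a\in F$ and $g\in S$,
\[\|\xi a-a\xi\|_{2,u}<\ep,\qquad \|\langle\xi,\xi\rangle-1\|_{2,u}<\ep,\qquad \|\widetilde{\alpha}_g(\xi)-\xi\|_{2,u}<\ep.\]
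\end{df}

\begin{df}
The group $G$ has \emph{weak paradoxical towers} if there is $n\geq 1$ with the following property. For each $m\geq 1$ one can find a finite set $D\subseteq G$ with $|D|\geq m$, sets $K_1,\ldots,K_n\subseteq G$, and $g_1,\ldots,g_n\in G$, such that $G=\bigcup_{j=1}^n g_jK_j$ and, for each $j$, the sets $dK_j$ with $d\in D$ are pairwise disjoint.
\end{df}

All we need from these definitions is the following observation. It also appears in \cite{GGKNV}, where part~(2) is derived from topological amenability of the action on $T(A)$. We argue directly.

\begin{lma}\label{lma:noinv}
\begin{enumerate}
\item A group with weak paradoxical towers is nonamenable.
\item A tracially amenable action of a nonamenable group has no invariant trace.
\end{enumerate}
\end{lma}
\begin{proof}
(1). A left invariant, finitely additive probability measure $\mu$ on $G$ would satisfy $\mu(K_j)\leq 1/m$ for all $j$, and therefore $1\leq n/m$. This fails for $m>n$.

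(2). Suppose that $\tau$ is an invariant trace. Given $S$ and $\ep$, take $\xi$ as in the definition, and define $\zeta\in\ell^2(G)$ by $\zeta(s)=\|\xi(s)\|_{2,\tau}$. Then
\[\big|\|\zeta\|^2-1\big|=|\tau(\langle\xi,\xi\rangle-1)|\leq\|\langle\xi,\xi\rangle-1\|_{2,\tau}<\ep.\]
Invariance of $\tau$ gives $\zeta(g^{-1}s)=\|\widetilde{\alpha}_g(\xi)(s)\|_{2,\tau}$. For $g\in S$, the triangle inequality yields
\[\sum_{s\in G}|\zeta(g^{-1}s)-\zeta(s)|^2\leq\sum_{s\in G}\|\widetilde{\alpha}_g(\xi)(s)-\xi(s)\|_{2,\tau}^2=\|\widetilde{\alpha}_g(\xi)-\xi\|_{2,\tau}^2<\ep^2.\]
So the left regular representation has almost invariant unit vectors, and $G$ is amenable \cite[Theorem~2.6.8]{BO}.
\end{proof}

\section{Dynamical comparison and crossed products}\label{sec:pi}

We first fix notation for Cuntz comparison and recall why dynamical comparison leads to pure infiniteness. We then obtain dynamical comparison from Lemma~\ref{lma:equi}.

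\subsection{Cuntz comparison and pure infiniteness}
For positive elements $a,b$ of a C$^*$-algebra, $a\precsim b$ means that $r_kbr_k^*\to a$ for some sequence $(r_k)_k$, and $a\sim b$ means that $a\precsim b\precsim a$. We use two standard facts, valid for all $\ep>0$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $a\precsim b$, then $(a-\ep)_+\precsim(b-\delta)_+$ for some $\delta>0$ \cite[Proposition~2.4]{Ror92}.
\item\label{C2} If $\|a-b\|<\ep$, then $(a-\ep)_+=rbr^*$ for some $r$ \cite[Lemma~2.2]{KR}.
\end{enumerate}

Let $A$ be a unital, simple C$^*$-algebra whose space $QT(A)$ of normalized $2$-quasitraces is nonempty. Then $QT(A)$ is a Choquet simplex \cite[Theorem~II.4.4]{BH}. (For Theorem~\ref{thmA} one only needs the classical fact that $T(A)$ is a Choquet simplex \cite[Theorem~3.1.18]{Sakai}.) We regard $M_\infty(A)=\bigcup_k M_k(A)$ as a subalgebra of $A\otimes\K$, to which automorphisms and quasitraces are extended canonically. For $x\in M_\infty(A)_+$, the function $\tau\mapsto\tau(x)$ belongs to $\Aff(QT(A))$.

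The \emph{rank} of $a\in(A\otimes\K)_+$ is the function $\rk(a)\colon QT(A)\to[0,\infty]$ given by $\rk(a)(\tau)=\lim_{k\to\infty}\tau(a^{1/k})$. It is lower semicontinuous and affine, it is the supremum of the functions $\rk((a-\ep)_+)$ for $\ep>0$, and by simplicity it is strictly positive if $a\neq 0$. Ranks are additive on direct sums and monotone for $\precsim$. The algebra $A$ has \emph{strict comparison} if $\rk(a)<\rk(b)$ implies $a\precsim b$, for $a,b\in(A\otimes\K)_+$. One says that \emph{all ranks are realized} in $A$ if every lower semicontinuous affine function $QT(A)\to(0,\infty]$ is a rank.

The following is well known.

\begin{lma}\label{lma:cut}
Let $A$ be as above, let $a\in(A\otimes\K)_+$, and let $\ep>0$.
\begin{enumerate}
\item There is $x\in M_\infty(A)_+$ with $x\sim(a-\ep)_+$.
\item There is $u\in\Aff(QT(A))$ with $\rk((a-\ep)_+)\leq u\leq\rk(a)$.
\end{enumerate}
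\end{lma}
\begin{proof}
(1). Pick $b\in M_\infty(A)_+$ with $\|a-b\|<\ep$. With $r$ as in \ref{C2}, we have $(a-\ep)_+=rbr^*\sim b^{1/2}r^*rb^{1/2}\in M_\infty(A)_+$.

(2). By (1), there is $x\in M_\infty(A)_+$ with $x\sim(a-\ep/2)_+$. By \ref{C1}, there is $\eta>0$ with $(a-\ep)_+\precsim(x-\eta)_+$. Put $f(t)=\min\{1,t/\eta\}$ and $u(\tau)=\tau(f(x))$. Then $\rk((x-\eta)_+)\leq u\leq\rk(x)\leq\rk(a)$.
\end{proof}

An action $\alpha\colon G\to\Aut(A)$ induces an action on $QT(A)$ by $g\cdot\tau=\tau\circ\alpha_g^{-1}$, and we have $\rk(\alpha_g(a))=g\cdot\rk(a)$. We use the definition of Bosa, Perera, Wu and Zacharias in the form given in \cite{GGKNV}.

\begin{df}\label{df:dyn}
For $a,b\in(A\otimes\K)_+$, write $a\precsim_0 b$ if for each $\ep>0$ one can find $\delta>0$, $g_1,\ldots,g_n\in G$ and $x_1,\ldots,x_n\in M_\infty(A)_+$ with
\[(a-\ep)_+\precsim\bigoplus_{j=1}^n\alpha_{g_j}(x_j)\quad\text{ and }\quad\bigoplus_{j=1}^n x_j\precsim(b-\delta)_+.\]
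Write $a\precsim_G b$ if $a$ is joined to $b$ by a finite chain of relations $\precsim_0$. The action has \emph{dynamical strict comparison} if $a\precsim_G b$ holds whenever $a$ and $b$ are nonzero and $\rk(a)<\rk(b)$ on $QT(A)^G$.
\end{df}

The action $\alpha$ is \emph{outer} if no $\alpha_g$ with $g\neq 1$ is inner. Outerness enters through Kishimoto's lemma \cite[Lemma~3.2]{Kishimoto}: if $\beta_1,\ldots,\beta_n$ are outer automorphisms of a simple, unital C$^*$-algebra $A$, then for $a\in A_+$, $a_1,\ldots,a_n\in A$ and $\ep>0$ there is $z\in A_+$ of norm one with $\|zaz\|\geq\|a\|-\ep$ and $\|za_j\beta_j(z)\|\leq\ep$ for all $j$.

Recall also that a unital C$^*$-algebra other than $\mathbb{C}$ is simple and purely infinite exactly when $1\precsim c$ for all of its nonzero positive elements $c$; see \cite[Section~4.1]{Ror02}. The next argument is standard (compare \cite[Lemma~3.2]{RS} and \cite[Proposition~3.9]{GGKNV}), and is included for completeness.

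\begin{prop}\label{prop:pi}
Let $\alpha$ be an outer action of a nontrivial group $G$ on a unital, simple C$^*$-algebra $A$. If $1\precsim_0 b$ for all nonzero $b\in A_+$, then $A\rtimes_r G$ is simple and purely infinite.
\end{prop}
\begin{proof}
Denote by $w_g$ the canonical unitaries in $A\rtimes_r G$, and by $E$ the canonical faithful expectation onto $A$. Let $c\in A\rtimes_r G$ be positive and nonzero, normalized so that $\|E(c)\|=1$. Choose a finite set $S\subseteq G\setminus\{1\}$ and elements $a_g\in A$ with $\|c-E(c)-\sum_{g\in S}a_gw_g\|<\frac14$. Kishimoto's lemma gives a positive contraction $z\in A$ with $\|zE(c)z\|>\frac12$ and $\sum_{g\in S}\|za_g\alpha_g(z)\|<\frac14$. Then $\|zcz-zE(c)z\|<\frac12$. The element $b=(zE(c)z-\frac12)_+$ of $A_+$ is nonzero, and $b\precsim zcz\precsim c$ by \ref{C2}.

In $(A\rtimes_r G)\otimes\K$, we have $\alpha_g(x)\sim x$ for all $x\in M_\infty(A)_+$. Applying the definition of $1\precsim_0 b$ with $\ep=\frac12$, we conclude that $1\precsim b\precsim c$ in $A\rtimes_r G$.
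\end{proof}

\subsection{Dynamical comparison for arbitrary actions}
We now prove Theorem~\ref{thmB}. It turns out that chains of length one suffice in Definition~\ref{df:dyn}.

\begin{thm}\label{thm:main}
Let $A$ be a unital, simple C$^*$-algebra with $QT(A)\neq\emptyset$, which has strict comparison and in which all ranks are realized. Let $\alpha\colon G\to\Aut(A)$ be any action. If $a,b\in(A\otimes\K)_+$ are nonzero and $\rk(a)<\rk(b)$ on $QT(A)^G$, then $a\precsim_0 b$. In particular, $\alpha$ has dynamical strict comparison.
\end{thm}
\begin{proof}
Set $\Delta=QT(A)$ and fix $\ep>0$. By Lemma~\ref{lma:cut}(2), there is $u\in\Aff(\Delta)$ with $\rk((a-\ep/2)_+)\leq u\leq\rk(a)$. As $\gamma$ decreases to $0$, the open sets on which $u<\rk((b-\gamma)_+)$ increase, and together they cover the compact set $\Delta^G$. Thus one of them, with $0<\gamma<\|b\|$, contains $\Delta^G$. The same lemma gives $v\in\Aff(\Delta)$ with $\rk((b-\gamma)_+)\leq v\leq\rk(b)$. Then $u\geq 0$, $v>0$, and $u<v$ on $\Delta^G$.

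Let $g_j$ and $h_j$, for $j=1,\ldots,n$, be as in Lemma~\ref{lma:equi}, and choose $y_j\in(A\otimes\K)_+$ with $\rk(y_j)=h_j$. We have
\begin{equation}\label{eq:ranks}
u<\rk\Big(\bigoplus_{j=1}^n\alpha_{g_j}(y_j)\Big)\quad\text{ and }\quad\rk\Big(\bigoplus_{j=1}^n y_j\Big)<v.
\end{equation}
By strict comparison, $(a-\ep/2)_+\precsim\bigoplus_j\alpha_{g_j}(y_j)$ and $\bigoplus_j y_j\precsim b$. Applying \ref{C1} to the first relation and then to the second, we find $\eta>0$ and $\delta>0$ with
\[(a-\ep)_+\precsim\bigoplus_{j=1}^n\alpha_{g_j}((y_j-\eta)_+)\quad\text{ and }\quad\bigoplus_{j=1}^n(y_j-\eta)_+\precsim(b-\delta)_+.\]
By Lemma~\ref{lma:cut}(1), each $(y_j-\eta)_+$ can be replaced with a Cuntz equivalent element $x_j\in M_\infty(A)_+$. Hence $a\precsim_0 b$.
\end{proof}

By part~(1) of Lemma~\ref{lma:noinv}, the following corollary contains Theorem~\ref{thmA}.

\begin{cor}\label{cor:main}
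Let $A$ be a unital, simple C$^*$-algebra with $QT(A)=T(A)\neq\emptyset$, which has strict comparison and in which all ranks are realized. Let $\alpha\colon G\to\Aut(A)$ be an action without invariant traces, for instance a tracially amenable action of a nonamenable group. Then $a\precsim_0 b$ for all nonzero $a,b\in(A\otimes\K)_+$, so $\alpha$ has dynamical strict comparison. If $\alpha$ is outer, then $A\rtimes_r G$ is simple and purely infinite.
\end{cor}
\begin{proof}
Tracially amenable actions of nonamenable groups have no invariant traces by Lemma~\ref{lma:noinv}(2). Since $QT(A)^G=T(A)^G=\emptyset$, the group is nontrivial and the condition on ranks in Theorem~\ref{thm:main} is vacuous. This gives the first assertion, and the second follows from Proposition~\ref{prop:pi}.
\end{proof}

The assumption on the action cannot be weakened in the conclusion about pure infiniteness: an invariant trace $\tau$ induces the trace $\tau\circ E$ on $A\rtimes_r G$.

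Every simple, separable, unital, stably finite, exact, $\mathcal{Z}$-stable C$^*$-algebra meets the requirements of Corollary~\ref{cor:main}. Indeed, it satisfies $QT(A)=T(A)\neq\emptyset$ by \cite{BH, Haagerup}, it has strict comparison and stable rank one by \cite[Theorems~4.5 and~6.7]{Ror04}, and so all ranks are realized in it by \cite[Theorem~8.11]{Thiel20}. Outer, tracially amenable actions of nonamenable groups on such algebras therefore have simple, purely infinite reduced crossed products, whether or not the group contains $F_2$.

We finish with a comment on the rank assumption, which is not needed for anything above.

\begin{rem}
The inequalities in Lemma~\ref{lma:equi} are strict inequalities between continuous functions on a compact space. Hence \eqref{eq:ranks} still holds if $\rk(y_j)$ is only uniformly close to $h_j$. In a recent preprint, Thiel shows that on a unital, simple, infinite-dimensional C$^*$-algebra with traces, every strictly positive function in $\Aff(T(A))$ is a uniform limit of ranks \cite[Theorem~2.3]{Thiel26}. Since every action on a matrix algebra has an invariant trace, his result allows one to omit the assumption that all ranks are realized from Corollary~\ref{cor:main}, and thus from Theorem~\ref{thmA}.
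\end{rem}

\end{document}
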